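\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}
\title[Sharp Lipschitz regularity for strictly elliptic equations]
{Sharp Lipschitz regularity results for nonlinear strictly elliptic equations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lipschitz bounds for viscosity solutions of strictly elliptic Hamilton--Jacobi equations under a one-sided condition on the relative oscillation of the Hamiltonian at its natural length scale. The condition contains both sets of assumptions of Ley and Nguyen. It involves an explicit constant, which we show to be optimal in every dimension $N\ge2$ and for every superquadratic growth. We also decide when no condition on the dependence in $x$ is needed: for Hamiltonians comparable to $|p|^k$, $k>2$, this happens exactly when $N=2$ and $k\le3$. Interior estimates and applications to the ergodic and evolution problems are given.
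\end{abstract}
\maketitle

\section{Introduction}

This paper is about gradient bounds, uniform in $\e>0$, for continuous viscosity solutions of
\begin{equation}\label{eq}
\e v^\e-\cL v^\e+H(x,Dv^\e)=0,\quad x\in\T^N,\qquad \cL v:=\tr(A(x)D^2v).
\end{equation}
Throughout, $N\ge2$, functions on $\T^N$ are viewed as periodic functions on $\R^N$, and $A$ is a uniformly continuous field of symmetric matrices with
\begin{equation}\label{ell}
A(x)\ge\nu I,\qquad \tr A(x)\le\Lambda,\qquad \nu>0.
\end{equation}
We take $H$ continuous, but no estimate depends on its modulus of continuity. (As in \cite{LN}, continuity may be dropped in Theorems \ref{T1}--\ref{T3} if the viscosity inequalities are required on the closed semijets.) We want to know exactly what must be asked of the dependence of $H$ on $x$ when $H$ grows faster than $|p|^2$.

We first review what is known. If
\begin{equation}\label{coer}
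H(x,p)\ge |p|^k/C-C,\qquad k>2,
\end{equation}
then subsolutions are $\frac{k-2}{k-1}$-H\"older continuous, by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}. Lipschitz bounds follow from Bernstein's method and its weak form \cite{Li,B1,CLP,AT,B3} when $H$ is locally Lipschitz with suitable bounds on its derivatives. The method of Ishii and Lions \cite{IL,B2,PP} needs less regularity. With it, Ley and Nguyen \cite[Theorems 1.1 and 1.2]{LN} obtained a uniform bound for \eqref{eq}, for $A=\sigma\sigma^T$ with $\sigma\in C^{0,1/2}$, in two cases. In the first, $H$ satisfies a superlinearity condition and, for some $\varsigma>0$,
\begin{equation}\label{LN1}
|H(x,p)-H(y,p)|\le C|x-y|^\varsigma|p|^{2+\varsigma}+C(1+|p|^2).
\end{equation}
In the second, $H$ satisfies \eqref{coer} and, for some $\varsigma\in[0,1]$, $\beta<k-1$ and some modulus $\omega$,
\begin{equation}\label{LN2}
|H(x,p)-H(y,p)|\le\omega\big((1+|p|^\beta)|x-y|\big)\,|x-y|^\varsigma|p|^{(k-1)\varsigma+k}+o(|p|^k).
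\end{equation}
Their strategy has since been carried over to nonlocal equations \cite{CLLT}. In another direction, blow-up arguments give maximal regularity of strong solutions, for Hamiltonians modelled on $|p|^k$ and data in $L^q$ \cite{CV,Ko}.

To state our condition, call a triple $(x,y,p)$ \emph{admissible} if $x-y$ is a positive multiple of $p\neq0$ and
\begin{equation}\label{adm}
|x-y|\,\big(|p|^2+H(x,p)^++H(y,p)^-\big)\le(2\Lambda+2)|p|.
\end{equation}
For $H\simeq|p|^k$, this confines $|x-y|$ to the scale $|p|^{1-k}$. The main assumption is that, for some $\delta\ge0$ and $\mu,L>0$, all admissible triples with $|p|\ge L$ satisfy
\begin{equation}\label{H}
H(y,p)-H(x,p)\le\delta\big(|H(x,p)|+|H(y,p)|\big)+\mu|p|^2 .
\end{equation}
It comes with one of two growth conditions, involving an exponent $m\ge2$. The first is
\begin{equation}\label{G1}
|H(x,p)|\le\mu(1+|p|^m).
\end{equation}
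The second allows any growth. It asks that $A$ have a continuous modulus $\rho$ with $\int_0^1\rho(s)^2\frac{ds}s<\infty$, and that all admissible triples with $|p|\ge L$ satisfy
\begin{equation}\label{G2}
H(y,p)-H(x,p)\le\rho(|x-y|)\big(|H(x,p)|+|H(y,p)|\big)+\mu|p|^m .
\end{equation}
Set
\begin{equation}\label{const}
\alpha=\frac{m-2}{m-1},\qquad E=\frac\Lambda\nu-1,\qquad
\theta_*=\frac1{\sqrt{E(m-1)}},\qquad \delta_*=\frac{2\theta_*}{1+\theta_*^2}.
\end{equation}
For the Laplacian, $E=N-1$.

\begin{thm}\label{T1}
Assume \eqref{ell}, \eqref{H} with $\delta<\delta_*$, and either \eqref{G1} or \eqref{G2}. Then every continuous solution of \eqref{eq} satisfies $|Dv^\e|_\infty\le K$, where $K$ depends only on the constants and moduli in the assumptions, on $|H(\cdot,0)|_\infty$ and on a bound for $\osc v^\e$.
\end{thm}

In both cases treated in \cite{LN}, $\osc v^\e$ is bounded independently of $\e$ (Section \ref{sosc}), and then so is $K$. The next two results are local. They concern bounded continuous solutions of
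\begin{equation}\label{loc}
-\cL v+H(x,Dv)=f(x)\quad\text{in }B_1,\qquad f\in C(B_1)\cap L^\infty(B_1).
\end{equation}

\begin{thm}\label{T2}
Assume \eqref{ell} and \eqref{G1}, and let $v$ solve \eqref{loc}. Suppose that \eqref{H} holds in $B_1$, with $\delta<\delta_*$, when $H(x,p)$ is replaced in \eqref{adm} and \eqref{H} by $H(x,p+\xi)$, for every $|\xi|\le16\osc v$. Then $Dv$ is bounded in $C^{0,1/2}(B_{1/2})$ in terms of the data, $|f|_\infty$ and $\osc v$.
\end{thm}

\begin{thm}\label{T3}
Let $N=2$, let $A$ be Lipschitz continuous and satisfy \eqref{ell}, and assume only
\begin{equation}\label{cubic}
-\mu(1+|p|^2)\le H(x,p)\le\mu(1+|p|^3).
\end{equation}
Then the conclusion of Theorem \ref{T2} holds for every solution of \eqref{loc}.
\end{thm}

The last theorem shows that these results are sharp. It refers to the condition
\begin{equation}\label{two}
|p|^k/C-C\le H(x,p)\le C|p|^k+C,\qquad k>2.
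\end{equation}

\begin{thm}\label{T4}
Fix $\e\ge0$.

{\rm(i)} For all $N\ge2$, $m>2$ and $\Lambda\ge N\nu$, there are a constant matrix $A$ satisfying \eqref{ell} and a continuous $H$ satisfying \eqref{G1}, \eqref{G2} and \eqref{H} with $\delta=\delta_*$, such that \eqref{eq} has a continuous solution which is not Lipschitz.

{\rm(ii)} Let $A=I$, and either $N\ge3$, $k>2$ or $N=2$, $k>3$. There is a continuous $H$ satisfying \eqref{two}, and \eqref{LN2} for every $\varsigma\in[0,1]$ with a constant in place of $\omega$, such that \eqref{eq} has a continuous solution which is not Lipschitz.

{\rm(iii)} Let either $N\ge6$, $k>2$ or $N\ge4$, $k>3$. There is a continuous $H=H(p)$ satisfying \eqref{two} such that $-\Delta v+H(Dv)=0$ has a continuous solution in a ball which is not Lipschitz near the centre.
\end{thm}

Theorems \ref{T3} and \ref{T4}(ii), with the oscillation bound, give a complete answer in the class \eqref{two}.

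\begin{cor}
Let $k>2$. A Lipschitz bound independent of $\e$ holds for \eqref{eq}, for all Lipschitz $A$ satisfying \eqref{ell} and all $H$ satisfying \eqref{two}, if and only if $N=2$ and $k\le3$.
\end{cor}

We outline the proofs. For Theorem \ref{T1} we double the variables, and multiply the two viscosity inequalities by different weights before subtracting them. A relative oscillation $\delta=2\theta/(1+\theta^2)$ of $H$ then costs $E\theta^2$ in the H\"older exponent. The exponent stays above the scaling exponent $\alpha$ precisely when $\delta<\delta_*$, and any exponent above $\alpha$ can be upgraded to $1$. Unequal weights are familiar from the weak Bernstein method \cite{CLP,AT}, and the two-step scheme is that of \cite{B2,LN}. In the plane, the minimum principle gives the exponent $1/2$ for free, as in the classical estimates of Beurling and Carleman (see \cite{GM}). This is the scaling exponent of cubic growth, and a Liouville theorem takes care of this borderline case. For Theorem \ref{T4}(i) we build a homogeneous function for which the weighted inequality is an equality.

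Theorem \ref{T1} contains the two theorems of \cite{LN}. Admissible triples satisfy $|x-y||p|\le2\Lambda+2$, so \eqref{LN1} gives \eqref{H} with $\delta=0$ and \eqref{G2} with $m=2$. Under \eqref{coer}, they satisfy $|x-y||p|^{k-1}\le C$ for large $|p|$. The right-hand side of \eqref{LN2} is then $o(|p|^k)$, which gives \eqref{H} for every $\delta>0$ and \eqref{G2} with $m=k$. The following examples are not covered by \cite{LN}.
\begin{itemize}
\item $H=g(x)|p|^k+o(|p|^k)$, with $k>2$, $g>0$ and $\sup g/\inf g<\big(\frac{1+\theta_*}{1-\theta_*}\big)^2$, where $m=k$. The bound does not depend on any modulus of $g$. For $A=I$ and $N=k=3$, every ratio below $9$ is allowed.
\item $H=\sum_ig_i(x)|p_i|^{k_i}$ with continuous $g_i>0$ and arbitrary $k_i>1$, or $H=|p|^{k(x)}$ with $k>1$ and $|k(x)-k(y)|\log|x-y|\to0$ uniformly as $|x-y|\to0$. Here $A$ need only be continuous.
\item $H=g(x)h(p)$ with $h$ arbitrary, or $H=e^{g(x)|p|}$, when $A$ and $g>0$ are H\"older continuous.
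\end{itemize}

Since $\delta_*\to0$ as $m\to\infty$, Theorem \ref{T4}(i) also shows that the growth condition cannot be removed from Theorem \ref{T1}, however small $\delta>0$ is. Part (iii) bears on the extension to bounded domains raised in \cite{LN}: assumptions \eqref{coer} and \eqref{LN2} do not imply even an interior estimate, so some control in $p$, as in Theorem \ref{T2}, is needed. We do not determine the best constant within smaller classes of Hamiltonians, such as $g(x)|p|^k$. It may exceed $\delta_*$, as Theorem \ref{T3} shows.

Section \ref{sgrad} contains the proofs of Theorems \ref{T1}--\ref{T3}, and Section \ref{scex} that of Theorem \ref{T4}. Applications are given in Section \ref{sapp}. Two technical lemmas are proved in the Appendix.

\section{Gradient bounds for the stationary equation}\label{sgrad}

Differential inequalities are meant in the viscosity sense, and $C$ denotes constants depending only on the data. Testing \eqref{eq} with constants gives $|\e v^\e|\le|H(\cdot,0)|_\infty$. Thus solutions of \eqref{eq} and \eqref{loc} satisfy
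\begin{equation}\label{ineq}
-C_0\le-\cL v+H(x,Dv)\le C_0,
\end{equation}
and this is all we use. We write $\cO=\osc v$.

\subsection{Oscillation bound}\label{sosc}
We recall two results. Under \eqref{ell} and \eqref{coer}, the $\frac{k-2}{k-1}$-H\"older seminorm of $v^\e$, hence $\osc v^\e$, is bounded independently of $\e$ \cite{CLP}. Next, let $A=\sigma\sigma^T$ with $\sigma$ Lipschitz, and suppose that for some $L_0>1$,
\begin{equation}\label{ssa}
H(x,p)\ge|p|\Big[H\big(y,\tfrac p{|p|}\big)+|H(\cdot,0)|_\infty+N|x-y||\sigma_x|_\infty^2\Big]
\quad\text{for }x,y\in\T^N,\ |p|=L_0.
\end{equation}
Then $\osc v^\e\le\sqrt NL_0$ \cite[Lemma 2.1]{LN}; see \cite[Section 2.5]{LN} for $\sigma\in C^{0,1/2}$. This is the superlinearity condition mentioned above. It holds if $H(x,p)/|p|\to+\infty$ uniformly as $|p|\to\infty$.

\subsection{Preliminary lemmas}
The first lemma is a weighted form of the Ishii--Lions inequality. Matrices carry the Frobenius norm.

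\begin{lem}\label{L1}
Let $v$ be continuous, with $-\cL v+H_1(x,Dv)\le0\le-\cL v+H_2(x,Dv)$. Suppose that
\[
v(x)-v(y)-\Psi(|x-y|)-\lambda|x-x_0|^2,\qquad\lambda\ge0,
\]
has an interior local maximum at $(\bar x,\bar y)$, with $s=|\bar x-\bar y|>0$, $\Psi$ of class $C^2$ near $s$, $t=\Psi'(s)>0$ and $\Psi''(s)\le0$. Set
\[
p=t\,\frac{\bar x-\bar y}s,\quad\xi=2\lambda(\bar x-x_0),\quad h_1=H_1(\bar x,p+\xi),\quad h_2=H_2(\bar y,p),
\]
and $\omega=\|A(\bar x)-A(\bar y)\|$. Then
\begin{equation}\label{La}
h_1\le\Lambda t/s+2\lambda\Lambda,\qquad h_2\ge-\Lambda t/s.
\end{equation}
Moreover, for $a,b\ge0$ with $a^2+b^2=2$, and with $C=C(N,\nu,\Lambda)$,
\begin{align}
a^2h_1-b^2h_2&\le\nu(a+b)^2\Psi''(s)+\big(\nu E(a-b)^2+C\sqrt\omega\big)\,t/s+4\lambda\Lambda,\label{Lb}\\
a^2h_1-b^2h_2&\le\nu\Psi''(s)+C\big((a-b)^2+\omega^2\big)\,t/s+4\lambda\Lambda.\label{Lc}
\end{align}
\end{lem}

The weights will be chosen by the following observation. If $0\le\delta<1$, $G\ge0$ and $k_2-k_1\le\delta(|k_1|+|k_2|)+G$, then
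\begin{equation}\label{weights}
b^2k_2-a^2k_1\le\frac{2G}{1-\delta}\qquad\text{for one of the two choices }\{a^2,b^2\}=\{1+\delta,1-\delta\}.
\end{equation}
Indeed, take $a^2=1+\delta$ if $k_1,k_2\ge0$, and $a^2=1-\delta$ if $k_1,k_2\le0$. If $k_2\le0\le k_1$, the left-hand side is nonpositive. If $k_1<0<k_2$, it is at most $2(k_2-k_1)\le2G/(1-\delta)$.

The second lemma is a small perturbation result in the spirit of Caffarelli \cite{Ca} and Savin \cite{Sa}.

\begin{lem}\label{L2}
Let $m\ge2$, $\alpha=\frac{m-2}{m-1}$ and $C_1>0$. There are $\eta,r_1,C>0$, depending on $N,\nu,\Lambda,m,C_1$ and the modulus of $A$, with the following property. If $r\le r_1$, $v$ is continuous, and
\[
|\cL v|\le C_1(1+|Dv|^m),\qquad|v-v(x_0)|\le\eta r^\alpha\qquad\text{in }B_r(x_0),
\]
then $v$ is differentiable at $x_0$, $|Dv(x_0)|\le Cr^{\alpha-1}$, and
\[
|v(x)-v(x_0)-Dv(x_0)\cdot(x-x_0)|\le Cr^{\alpha-3/2}|x-x_0|^{3/2}\qquad\text{in }B_r(x_0).
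\]
\end{lem}

If the lemma applies with the same $r$ at every point of a ball, it gives a $C^{0,1/2}$ bound for $Dv$ in that ball.

\subsection{Proof of Theorem \ref{T1}}\label{sT1}
We apply Lemma \ref{L1} with $H_1=H-C_0$ and $H_2=H+C_0$.

\step{Step 1. H\"older continuity above the scaling exponent.}
Write $\delta=2\theta/(1+\theta^2)$ with $0\le\theta<\theta_*$. The weights in \eqref{weights} satisfy $(a-b)^2=\theta^2(a+b)^2$. Since $E\theta^2<E\theta_*^2=1-\alpha$, we can fix
\[
\gamma\in(\alpha,1)\quad\text{with}\quad E\theta^2<1-\gamma .
\]
Let $\beta=\max\{1,\frac{2\mu}{\nu(1-\delta)}\}$ and $\Psi(s)=\beta^{-1}\log(1+Ks^\gamma)$. Then
\[
s\Psi'\le1,\qquad\Psi''=-(1-\gamma)\Psi'/s-\beta\Psi'^2 .
\]
Suppose that $v(x)-v(y)-\Psi(|x-y|)$ has a positive maximum, and use the notation of Lemma \ref{L1} with $\lambda=0$. From $\Psi(s)<\cO$ we get $1+Ks^\gamma<e^{\beta\cO}$. Hence, as $K\to\infty$, we have $s\to0$ and $t\ge\gamma\beta^{-1}e^{-\beta\cO}K\to\infty$, uniformly in $v$.

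Put $k_1=h_1+C_0=H(\bar x,p)$ and $k_2=h_2-C_0=H(\bar y,p)$. By \eqref{La} and $st\le1$, for large $K$,
\begin{equation}\label{isadm}
s(t^2+k_1^++k_2^-)\le(1+2\Lambda)t+Cs\le(2\Lambda+2)t .
\end{equation}
So $(\bar x,\bar y,p)$ is admissible. By \eqref{H}, \eqref{weights} and \eqref{Lb},
\[
-\frac{2\mu t^2}{1-\delta}-2C_0\le a^2h_1-b^2h_2
\le-\nu(a+b)^2\Big[(1-\gamma-E\theta^2)\frac ts+\beta t^2\Big]+C\sqrt\omega\,\frac ts .
\]
As $(a+b)^2\ge2$, the choice of $\beta$ absorbs the quadratic term, and
\[
\big(2\nu(1-\gamma-E\theta^2)-C\sqrt\omega\big)\,t/s\le2C_0 .
\]
This fails for large $K$, because $\omega\to0$ and $t/s\to\infty$. Therefore
\begin{equation}\label{holder}
|v(x)-v(y)|\le K_0|x-y|^\gamma .
\end{equation}

\step{Step 2. Lipschitz continuity under \eqref{G1}.}
We have $|\cL v|\le C_1(1+|Dv|^m)$. Since $\gamma>\alpha$, we can fix $r\le r_1$ with $K_0r^\gamma\le\eta r^\alpha$. Lemma \ref{L2} then applies at every point.

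\step{Step 3. Lipschitz continuity under \eqref{G2}.}
Let $\tau=1-(1-\gamma)(m-1)\in(0,1)$. For $B>0$, the function $\phi(s)=B(\rho(s)^2/s+s^{\tau-1})$ is integrable on $(0,1)$. Define $\Psi$ on $[0,1]$ by
\[
\Psi(0)=0,\qquad\Psi'(s)=K\exp\Big(-\int_0^s\phi\Big).
\]
Then $\Psi''=-\phi\Psi'$ and $c_BK\le\Psi'\le K$, with $c_B>0$ independent of $K$.

Suppose that $v(x)-v(y)-\Psi(|x-y|)$ has a positive maximum on $\{|x-y|\le1\}$. By concavity and \eqref{holder}, $st\le\Psi(s)<K_0s^\gamma$. Thus $t^{m-1}\le K_0^{m-1}s^{\tau-1}$. For fixed $B$ and $K\to\infty$, we also get $t\to\infty$, $s\to0$ and $st\to0$. So, for large $K$, the maximum is interior, \eqref{isadm} holds and $\rho(s)\le1/2$.

We use \eqref{G2}, then \eqref{weights} with $\rho(s)$ in place of $\delta$, and finally \eqref{Lc}. This gives
\[
\nu\phi(s)t\le C\rho(s)^2\frac ts+4\mu t^m+2C_0\le C'\Big(\frac{\rho(s)^2}s+s^{\tau-1}\Big)t,
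\]
with $C'$ independent of $B$ and $K$. Choosing first $B>C'/\nu$ and then $K$ large, we reach a contradiction. Hence $v$ is $K$-Lipschitz.\qed

\subsection{Proof of Theorem \ref{T2}}
Fix $x_0\in B_{3/4}$. We repeat Step 1 above on $\overline B_{15/16}\times\overline B_{15/16}$, subtracting in addition $\lambda|x-x_0|^2$ with $\lambda=64\cO$. At a positive maximum, $|\bar x-x_0|<1/8$ and $s\to0$ as $K\to\infty$. So the maximum is interior and $|\xi|\le16\cO$. Now $k_1=H(\bar x,p+\xi)$, which is what the assumption covers. The terms $2\lambda\Lambda$ and $4\lambda\Lambda$ in \eqref{La} and \eqref{Lb} do not depend on $K$, so the same contradiction follows. Taking $x=x_0$ gives \eqref{holder} in $B_{3/4}$, and we conclude as in Step 2.\qed

\subsection{Proof of Theorem \ref{T3}}
The function $u=\exp\big(\frac\mu\nu(v-\inf v)\big)$ lies between $1$ and $e^{\mu\cO/\nu}$. By \eqref{cubic} and \eqref{ineq},
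\begin{equation}\label{u}
-C_1\le\cL u\le C_1(1+|Du|^3).
\end{equation}
It is enough to prove the estimate for $u$.

\step{Step 1. A $C^{0,1/2}$ bound.}
Fix a point of $B_{3/4}$. After an affine change of variables, which only affects the constants, this point is $0$ and $A(0)=I$. We work in a small ball $\overline B_{2r_0}$ of fixed radius, in which $\tr A\ge1$ and $4C_1|x|\le1$.

Let $w=u-u(0)-2C_1|x|^2$. At an interior local minimum of $w$, \eqref{u} would give $4C_1\le2C_1$. There is therefore no such minimum, and
\begin{equation}\label{circ}
\min_{\partial B_r}w\le0\quad(0<r<2r_0),\qquad\cL w\ge-C_2 .
\end{equation}
We claim that \eqref{circ} and the bound on $|w|$ imply $w\le C|x|^{1/2}$ near $0$.

We may assume that $w\in C^2$. To see this, take smooth $f_j$ with $w\le f_j\le w+1/j$. By Schauder theory there is a classical solution of
\[
jw_j-\cL w_j=jf_j+C_2\ \text{ in }B_{2r_0},\qquad w_j=f_j\ \text{ on }\partial B_{2r_0}.
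\]
Using $w_j$ as a test function shows that $w\le w_j$. Hence $\cL w_j\ge-C_2-1$. Any smooth function larger than $w$ on $\overline B_{2r_0}$ is a supersolution of this problem for large $j$, so $w_j\to w$ uniformly. The functions $w_j-\max(w_j-w)$ satisfy \eqref{circ} with $C_2+1$, and it suffices to prove the claim for them.

Let $z=w^+$ and $I(r)=\int_{B_r}|Dz|^2$. On each circle $\partial B_r$, $z$ vanishes somewhere. With $z_\tau$ and $z_n$ the tangential and normal derivatives, Wirtinger's inequality gives
\begin{equation}\label{wirt}
\int_{\partial B_r}z^2\le4r^2\int_{\partial B_r}z_\tau^2 .
\end{equation}
Consequently, for a.e.\ $r$,
\[
\int_{B_r}z^2\le4r^2I(r),\qquad
\int_{\partial B_r}z|z_n|\le r\int_{\partial B_r}(z_\tau^2+z_n^2)=rI'(r).
\]
Since $A$ is Lipschitz, $\operatorname{div}(ADw)\ge-C(1+|Dw|)$. Multiply by $z$ and integrate:
\[
\int_{B_r}ADz\cdot Dz\le\int_{\partial B_r}z\,ADz\cdot n+C\int_{B_r}z(1+|Dz|).
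\]
As $A$ differs from the identity by $O(r)$ in $B_r$, the preceding bounds give
\[
(1-Cr)I\le(1+Cr)rI'+Cr^3 .
\]
Hence $(e^{Cr}I/r)'\ge-Cr$, with larger constants. Caccioppoli's inequality bounds $I(r_0)$. So $I(r)\le Cr$ and $\int_{B_r}z^2\le Cr^3$ for $r\le r_0$. The local maximum principle \cite[Theorem 9.20]{GT} yields
\[
\sup_{B_{r/2}}w\le Cr^{-1}\|z\|_{L^2(B_r)}+Cr^2\le Cr^{1/2}.
\]
This proves the claim. The centre was arbitrary, so $u$ is bounded in $C^{0,1/2}(B_{3/4})$.

\step{Step 2. A Liouville theorem.}
We show that $U$ is constant if it has a finite $C^{0,1/2}(\R^2)$ seminorm and
\begin{equation}\label{liou}
0\le\Delta U\le C|DU|^3\quad\text{in }\R^2 .
\end{equation}
The strong minimum principle holds for \eqref{liou}. Indeed, Hopf's barrier may be taken with gradient less than $1$, and then $|p|^3\le|p|$.

Suppose that $U$ is not constant and that $U(0)=0$. Let $z=U^+$ and $I(r)=\int_{B_r}|Dz|^2$. The function $z$ is subharmonic and belongs to $H^1_{\rm loc}$. By the strong maximum principle, $I(r)>0$ for large $r$. By Caccioppoli's inequality,
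\begin{equation}\label{cacc}
I(r)\le C\sup_{B_{2r}}z^2\le Cr .
\end{equation}
By the minimum principle, $z$ vanishes somewhere on each circle. If it vanishes on an arc of $\partial B_r$ of angle $\phi\ge0$, the constant $4$ in \eqref{wirt} improves to $(2-\phi/\pi)^2$. Since $I(r)\le\int_{\partial B_r}zz_n$ for a.e.\ $r$, we obtain $I\le(1-\frac\phi{2\pi})rI'$, and thus
\begin{equation}\label{mono}
\Big(\log\frac{I(r)}r\Big)'\ge\frac\phi{2\pi r}.
\end{equation}
In particular, $I(r)/r$ increases to a finite positive limit.

Let $V$ be a locally uniform limit of $R_j^{-1/2}U(R_j\,\cdot)$ with $R_j\to\infty$. It satisfies \eqref{liou}, which is invariant under this scaling. Suppose that $V(x)<0$ at some point. For large $j$, $U$ is then negative on a disc centred at $R_jx$ with radius proportional to $R_j$. By \eqref{mono}, $\log(I(r)/r)$ increases by a fixed amount across each of these discs, which contradicts its convergence.

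Hence $V\ge0=V(0)$, and $V\equiv0$ by the strong minimum principle. The first inequality in \eqref{cacc} now gives $I(R_j)/R_j\to0$, a contradiction.

\step{Step 3. Conclusion.}
Let $\eta$ be given by Lemma \ref{L2} with $m=3$, so that $\alpha=1/2$. We claim that $|u-u(x_0)|\le\eta r^{1/2}$ in $B_r(x_0)$, for all $x_0\in B_{1/2}$ and all $r$ below a threshold depending only on the data.

If not, there are $u_j$ and $A_j$ with the same data, points $x_j$ and radii $r_j\to0$ such that $U_j=r_j^{-1/2}(u_j(x_j+r_j\,\cdot)-u_j(x_j))$ satisfies $\sup_{B_1}|U_j|>\eta$. By Step 1, the $U_j$ have bounded $C^{0,1/2}$ seminorms on balls exhausting $\R^2$. By \eqref{u},
\[
-C_1r_j^{3/2}\le\tr\big(A_j(x_j+r_jx)D^2U_j\big)\le C_1\big(r_j^{3/2}+|DU_j|^3\big).
\]
A subsequence converges to a nonconstant function which, after a linear change of variables, contradicts Step 2. The claim follows, and Lemma \ref{L2} ends the proof.\qed

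\section{Counterexamples}\label{scex}

The examples are built from a function $w$, smooth off the origin and positively homogeneous of degree $\alpha\in(0,1)$, with $w(e_1)>0>w(-e_1)$. Such a function is not Lipschitz. No smooth function touches it at $0$, from above or from below, so the viscosity inequalities are void there.

Fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. Let $\tilde H$ be continuous and periodic in $x$, with $\cL w=\tilde H(x,Dw)$ in $B_{1/8}\setminus\{0\}$. Then $v=\zeta w$, extended periodically, solves \eqref{eq} with
\begin{equation}\label{per}
H=\tilde H+f,\qquad f=\cL v-\tilde H(x,Dv)-\e v .
\end{equation}
The function $f$ equals $-\e v$ near $0$, so it is continuous on $\T^N$.

\subsection{Proof of Theorem \ref{T4}(i)}
Let $A=\operatorname{diag}(\nu,\nu',\dots,\nu')$ with $\nu'=\frac{\Lambda-\nu}{N-1}$. With the notation \eqref{const}, set
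\[
\theta=\theta_*\in(0,1),\qquad a=1+\theta,\qquad b=1-\theta,\qquad\kappa=\frac\theta{ab}.
\]
Then
\[
1-\alpha=E\theta^2,\qquad1+\kappa a=\frac1b,\qquad1-\kappa b=\frac1a,\qquad\delta_*=\frac{a^2-b^2}{a^2+b^2}.
\]

\step{Step 1. A plane curve.}
We construct the curve which will be the level set $\{|Dw|=1\}$. Choose a smooth nondecreasing $\Theta$ on $[0,\pi]$, zero near $0$ and constant near $\pi$, with $\Theta'(\pi/2)>0$, such that
\[
T(t):=a-\frac\alpha{1-\alpha}\int_0^t\Theta'(s)\sin s\,ds\quad\text{satisfies}\quad T(\pi/2)=0,\quad T(\pi)=-b .
\]
Then $T\cos t\ge0$, and $T\cos t+\Theta'\sin^2t>0$ on $[0,\pi]$. Choose also a smooth odd $G$, positive on $(0,\infty)$, with $G'(0)=0$ and $G=1$ on $[1,\infty)$. For large $n$, put
\[
\ell=n\sin t,\qquad\varphi=\frac{c_n}n\Theta\,G(\ell)+\frac\kappa n\tanh(n\ell),\qquad
\tau=a-\frac\alpha{1-\alpha}\int_0^t\ell\varphi' .
\]
Since $G(\ell)=1$ on the support of $\Theta'$,
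\[
\ell\varphi'=c_n\Theta'\sin t+\frac{c_n}n\Theta\,\ell G'(\ell)\ell'+\frac{\kappa\ell\ell'}{\cosh^2(n\ell)} .
\]
The primitive of the second term is $O(c_n/n)$. That of the third is $O(n^{-2})$ and vanishes at $\pi$. We can therefore choose $c_n\to1$ so that $\tau(\pi)=-b$, and then $\tau\to T$ uniformly.

Let $z=(\tau+i\ell)e^{i\varphi}\in\mathbb C\simeq\R^2$. From $\tau'=-\frac\alpha{1-\alpha}\ell\varphi'$ we get
\begin{equation}\label{zprime}
z'=\Big(\frac{\tau'}\alpha+i(\ell'+\tau\varphi')\Big)e^{i\varphi},\qquad
J:=\operatorname{Im}(\bar zz')=\tau\ell'+\Big(\tau^2+\frac{\ell^2}{1-\alpha}\Big)\varphi' .
\end{equation}
Uniformly on $[0,\pi]$, as $n\to\infty$,
\[
\frac Jn=T\cos t\,\Big(1+\frac{\kappa T}{\cosh^2(n\ell)}\Big)+\frac{\Theta'\sin^2t}{1-\alpha}+o(1)
\ge\frac1a\big(T\cos t+\Theta'\sin^2t\big)+o(1).
\]
Fix $n$ so large that $J>0$ and $|\varphi|<\pi/2$. The argument of $z$ then increases from $0$ to $\pi$, with $z(0)=a$ and $z(\pi)=-b$. Near both ends, $\varphi$ is an odd function of $\ell$ and $\tau$ an even one. So $z(-t)=\overline{z(t)}$ defines a smooth closed curve, star-shaped about $0$. We record that
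\begin{equation}\label{loop}
\varphi'=\kappa\ell'\ \text{ at }t=0,\pi,\qquad\quad t\mapsto(\ell,\varphi)\ \text{ is injective on }(0,\pi).
\end{equation}
The second property holds because $\Theta(\pi-t)>\Theta(t)$ for $t<\pi/2$.

\step{Step 2. The function $w$.}
Define $w(rz(t))=r^\alpha\tau(t)/\alpha$ for $r\ge0$. By Euler's identity and \eqref{zprime}, the vectors $Dw(z)$ and $e^{i\varphi}$ have the same scalar products with $z$ and with $z'$. Hence
\[
Dw(rz)=r^{\alpha-1}e^{i\varphi}.
\]
The function $w$ is even in $x_2$, and we extend it to $\R^N$ by rotation about the $x_1$-axis. At $t=0$ and $t=\pi$, homogeneity gives $w_{11}=(\alpha-1)/\tau$. At the same points, \eqref{zprime} and \eqref{loop} give $w_{jj}=\varphi'/(\ell'+\tau\varphi')=\kappa/(1+\kappa\tau)$ for $j\ge2$. Therefore
\begin{equation}\label{poles}
\cL w(ae_1)=\nu\,\frac{E\theta-E\theta^2}a=\nu E\theta\,\frac ba,\qquad
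\cL w(-be_1)=\nu\,\frac{E\theta+E\theta^2}b=\nu E\theta\,\frac ab .
\end{equation}

For $p\ne0$, let $P(x,p)=(x-\frac{x\cdot p}{|p|^2}p,\,p)$, and set $Q(x)=P(x,Dw(x))$. If $x=r(\operatorname{Re}z\,e_1+\operatorname{Im}z\,e)$, with $t\in[0,\pi]$ and $e\perp e_1$ a unit vector, then
\[
Q(x)=\big(r\ell(-\sin\varphi\,e_1+\cos\varphi\,e),\ r^{\alpha-1}(\cos\varphi\,e_1+\sin\varphi\,e)\big).
\]
Thus $Q(x)$ determines $r$ and $\ell$, and also $e$ and $\varphi$ when $\ell>0$. By \eqref{loop}, the only distinct points with the same image are the pairs $rae_1$, $-rbe_1$.

\step{Step 3. The Hamiltonian.}
Let $c_1=\min_{x\ne0}|x||Dw(x)|^{m-1}>0$ and
\[
c(x,p)=1+\theta^2-\frac{2\theta x_1}{\max\{|x|,c_1|p|^{1-m}\}}\in[b^2,a^2].
\]
The function $F(x)=\cL w(x)\big/\big(c(x,Dw(x))|Dw(x)|^m\big)$ is continuous off $0$ and homogeneous of degree $0$. By \eqref{poles}, it takes the same value $\nu E\theta/(ab)$ on both halves of the $x_1$-axis.

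The map $Q$ is proper on $\overline B_1\setminus\{0\}$, since $|Dw|\to\infty$ at $0$. So $F=h\circ Q$ on this set, for a bounded continuous function $h$ on its closed image. Extend $h$ to a bounded continuous function on $\R^{2N}$, and set
\[
\tilde H(x,p)=\zeta(x)^m\,c(x,p)\,h(P(x,p))\,|p|^m,\qquad\tilde H(x,0)=0,
\]
extended periodically in $x$. Define $H$ by \eqref{per}. Conditions \eqref{G1} and \eqref{G2} clearly hold.

To check \eqref{H}, let $x-y$ be parallel to $p$, with $|p|$ large and $|x-y||p|\le2\Lambda+2$. We may assume that $x,y\in B_{1/2}$. Then $P(x,p)=P(y,p)$. If $x,y\in B_{1/8}$, we use
\[
|c(x,p)-c(y,p)|\le\delta_*\big(c(x,p)+c(y,p)\big).
\]
Otherwise both points lie outside $B_{1/16}$, where $\zeta c^{1/m}$ is Lipschitz in $x$ uniformly in $p$. We then apply to $\zeta c^{1/m}$ the inequality
\[
|X^m-Y^m|\le\delta_*(X^m+Y^m)+C|X-Y|^m,\qquad X,Y\ge0 .
\]
In both cases, $|\tilde H(y,p)-\tilde H(x,p)|\le\delta_*(|\tilde H(x,p)|+|\tilde H(y,p)|)+C$. As $f$ is bounded, $H$ satisfies \eqref{H} with $\delta=\delta_*$.\qed

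\subsection{Proof of Theorem \ref{T4}(ii)}
Let $\alpha=\frac{k-2}{k-1}$. The assumption on $(N,k)$ says exactly that $N-3+2\alpha>0$. Choose $\tau,\eta\in(0,1)$ with
\[
\tau^\alpha<\eta<3^{\alpha-1}\frac{N-3+2\alpha}{N-2+\alpha}.
\]
With $r=|x|$, set
\begin{equation}\label{w}
S=(1+\tau)r+x_1,\qquad w=S^\alpha-\eta r^\alpha .
\end{equation}
Then $w(e_1)>0>w(-e_1)$. We have $\Delta S=(1+\tau)(N-1)/r$, $|DS|^2\le2(1+\tau)S/r$ and $S\le3r$. It follows that
\[
\Delta w\ge\alpha\big(3^{\alpha-1}(N-3+2\alpha)-\eta(N-2+\alpha)\big)r^{\alpha-2}>0 .
\]
With $c=x_1/r$,
\[
\alpha^{-1}r^{1-\alpha}\partial_1w=(1+\tau+c)^{\alpha-1}(1+c+\tau c)-\eta c .
\]
This is at least $3^{\alpha-1}(1+c)-\eta c$ if $c\ge0$, and at least $(\eta-\tau^\alpha)|c|$ if $c<0$. Hence
\begin{equation}\label{size}
\Delta w\simeq r^{\alpha-2},\qquad\partial_1w\simeq|Dw|\simeq r^{\alpha-1}.
\end{equation}
Since $k(\alpha-1)=\alpha-2$, the function $g=\Delta w/|Dw|^k$ is positive, smooth off $0$ and homogeneous of degree $0$.

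Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ near $0$ and to $1$ on $[c_1,\infty)$, where $c_1=\min_{x\ne0}|x||Dw|^{k-1}$. Set
\[
\tilde H(x,p)=\big[1+\zeta(x)(g(x)-1)\chi(|x||p|^{k-1})\big]\,|p|^k,
\]
extended periodically, and define $H$ by \eqref{per}. Then \eqref{two} holds, and $|D_x\tilde H|\le C|p|^{2k-1}$ for $|p|\ge1$. Therefore
\[
|H(x,p)-H(y,p)|\le C|p|^k\min\{1,|x-y||p|^{k-1}\}+C,
\]
which is \eqref{LN2} for every $\varsigma\in[0,1]$, with $\omega$ constant.\qed

\begin{rem}
The a priori estimate fails for smooth solutions too. The mollifications $w_j$ of $w$ at scale $1/j$ satisfy \eqref{size} with $r+1/j$ in place of $r$, because $\Delta w$ and $\partial_1w$ are positive. So the $\zeta w_j$ solve $-\Delta v+g_j(x)|Dv|^k=f_j$ on $\T^N$, with smooth $g_j\in[1/C,C]$ and $|f_j|\le C$, while $|Dw_j(0)|\to\infty$.
\end{rem}

\subsection{Proof of Theorem \ref{T4}(iii)}
Take $n=3$ if $N\ge6$, and $n=2$ otherwise. Let $w$ be the function \eqref{w} in $\R^n$. For $(x,y)\in\R^n\times\R^n$, set
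\[
v(x,y)=w(x)+y\cdot V(x),\qquad V(x)=|x|^{\alpha-1}x .
\]
Let $\Omega=\{0<|x|\le1,\ |y|\le r_0\}$. For small $r_0$, \eqref{size} gives $\Delta v\simeq|x|^{\alpha-2}\simeq|Dv|^k$ in $\Omega$. Moreover, $v(se_1,y)$ and $-v(-se_1,y)$ are positive multiples of $s^\alpha$ for $s>0$. So no smooth function touches $v$ on $\{x=0\}$.

The map $Dv=(Dw+DV\,y,\,V)$ is injective on $\Omega$: its second component determines $x$, and the first then determines $y$, because $DV$ is invertible. It is also proper. Hence $\Delta v=g(Dv)|Dv|^k$ in $\Omega$, where $g$ is continuous on the closed set $Dv(\Omega)$ and takes values in some interval $[1/C,C]$. Extend $g$ continuously with the same bounds, and let $H(p)=g(p)|p|^k$. If $N>2n$, let $v$ and $g$ be independent of the remaining variables.\qed

\section{Applications}\label{sapp}

The existence results of \cite[Sections 3 and 4]{LN} extend to our setting.

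\begin{thm}
Let $A=\sigma\sigma^T$ with $\sigma$ Lipschitz, and let $H$ be continuous with $H(x,p)/|p|\to+\infty$ uniformly as $|p|\to\infty$. Assume the hypotheses of Theorem \ref{T1} or of Theorem \ref{T3} on $\T^N$.

{\rm(a)} For each $\e>0$, \eqref{eq} has a unique continuous solution. It is Lipschitz uniformly in $\e$.

{\rm(b)} There is a unique $c\in\R$ for which $-\cL v^0+H(x,Dv^0)=c$ has a Lipschitz solution on $\T^N$.

{\rm(c)} For $u_0\in C^2(\T^N)$, the problem $u_t-\cL u+H(x,Du)=0$, $u(\cdot,0)=u_0$, has a unique solution which is globally Lipschitz on $\T^N\times[0,\infty)$.
\end{thm}

\begin{proof}
Let $H_n=\min\{H,n\}$. It is bounded and uniformly continuous, so comparison and Perron's method apply to the truncated problems \cite{CIL}. For large $n$, it satisfies \eqref{ssa} and our assumptions with constants independent of $n$. This is clear except for \eqref{H} and \eqref{G2}. If $H(x,p)\ge n$, their left-hand sides are nonpositive. Otherwise $H_n(x,p)=H(x,p)$, and a triple admissible for $H_n$ is admissible for $H$. We then use that $h\mapsto h-\delta|h|$ is nondecreasing for $\delta\le1$, after increasing $L$ so that $\rho(|x-y|)\le1$.

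The truncated stationary solutions are thus $K$-Lipschitz, uniformly in $n$ and $\e$, and so is any continuous solution of \eqref{eq}. For $K$-Lipschitz functions, the truncated and original equations coincide when $n$ is large. This gives (a).

For (b), extract limits $-c$ of $\e v^\e$ and $v^0$ of $v^\e-v^\e(0)$, as in \cite[Theorem 4.1]{LN}. Comparison for the truncated evolution equation shows that $c$ is unique.

For (c), let $u_n$ solve the truncated problem with $n$ large. By comparison,
\[
|\partial_tu_n|\le C_0:=|H(\cdot,Du_0)-\cL u_0|_\infty,\qquad|u_n+ct-v^0|\le|u_0-v^0|_\infty .
\]
So $u_n(\cdot,t)$ has bounded oscillation. It satisfies \eqref{ineq} with $H_n$, by the penalization in time used in the proof of \cite[Lemma 4.3]{LN}. Section \ref{sgrad} bounds $Du_n$ independently of $n$ and $t$, and we conclude as in (a).
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}
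Let $q=(\bar x-\bar y)/s$ and $\Pi=I-q\otimes q$. By \cite[Theorem 3.2]{CIL}, for each $\varrho>0$ there are $(p+\xi,X+2\lambda I)\in\overline J^{2,+}v(\bar x)$ and $(p,Y)\in\overline J^{2,-}v(\bar y)$ such that, for bounded vectors $e,e'$,
\begin{equation}\label{mat}
Xe\cdot e-Ye'\cdot e'\le\frac ts|\Pi(e-e')|^2+\Psi''(s)\big(q\cdot(e-e')\big)^2+O(\varrho).
\end{equation}
The viscosity inequalities read $h_1\le\tr(A(\bar x)X)+2\lambda\Lambda$ and $h_2\ge\tr(A(\bar y)Y)$.

As in the coupling by reflection of \cite{PW,PP}, we split $A=\nu_0I+\sigma^2$, with $0<\nu_0\le\nu$ and $\sigma$ symmetric and nonnegative. Complete $e_1=q$ to an orthonormal basis. Sum \eqref{mat} over the pairs
\[
\sqrt{\nu_0}\,(aq,-bq),\qquad\sqrt{\nu_0}\,(ae_i,be_i)\ \ (i\ge2),\qquad(a\sigma(\bar x)e_i,\,b\sigma(\bar y)e_i)\ \ (i\ge1),
\]
and let $\varrho\to0$. For all $a,b\ge0$, we obtain
\[
a^2h_1-b^2h_2\le\nu_0(a+b)^2\Psi''+\Big[\nu_0(N-1)(a-b)^2+\|a\sigma(\bar x)-b\sigma(\bar y)\|^2\Big]\frac ts+2a^2\lambda\Lambda .
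\]

Take $\nu_0=\nu$, so that $\|\sigma\|^2\le\Lambda-N\nu$. The choices $(a,b)=(1,0)$ and $(0,1)$ give \eqref{La}. The matrix square root is $\frac12$-H\"older continuous, so
\[
\|a\sigma(\bar x)-b\sigma(\bar y)\|\le|a-b|\sqrt{\Lambda-N\nu}+C\sqrt\omega .
\]
Since $\nu(N-1)+\Lambda-N\nu=\nu E$ and $\omega\le2\Lambda$, \eqref{Lb} follows.

Take now $\nu_0=\nu/2$, so that $\sigma\ge\sqrt{\nu/2}\,I$. The matrix $Z=\sigma(\bar x)-\sigma(\bar y)$ satisfies $\sigma(\bar x)Z+Z\sigma(\bar y)=A(\bar x)-A(\bar y)$. Hence $\|Z\|\le\omega/\sqrt{2\nu}$. As $(a+b)^2\ge2$, this gives \eqref{Lc}.\qed

\subsection{Proof of Lemma \ref{L2}}
Let $\mathcal S(\kappa)$ be the set of $w\in C(B_1)$ such that $|w|\le1$ and $|\tr(\tilde AD^2w)|\le\kappa(1+|Dw|^m)$, for some continuous $\tilde A$ satisfying \eqref{ell} and $\|\tilde A-\tilde A(0)\|\le\kappa$.

\step{Step 1. Compactness.}
We localize as in the proof of Theorem \ref{T2}, with $\lambda=128$ and $\Psi(s)=Ks^{1-1/m}$. For large $K$, a positive maximum is interior and $s\le1$. Then $t\ge K/2$ and $t^m\le K^m/s\le2K^{m-1}t/s$. By \eqref{Lc} with $a=b=1$,
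\[
\frac\nu m\,\frac ts\le C(\kappa^2+\kappa K^{m-1})\frac ts+C .
\]
This is false if we take first $K$ large and then $\kappa$ small. So, for small $\kappa$, $\mathcal S(\kappa)$ is equicontinuous in $B_{3/4}$.

\step{Step 2. Approximation by affine functions.}
Any limit of functions $w_j\in\mathcal S(\kappa_j)$ with $\kappa_j\to0$ solves a linear equation with constant coefficients in $B_{3/4}$. Its first two derivatives are therefore bounded in $B_{1/4}$ by some $C_*=C_*(N,\nu,\Lambda)$. Fix $\varrho\le1/4$ with $C_*\varrho^2\le\varrho^{3/2}/2$. By compactness, there is $\kappa_0>0$ such that each $w\in\mathcal S(\kappa_0)$ admits an affine function $l$ with $|Dl|\le C_*$ and $|w-l|\le\varrho^{3/2}$ in $B_\varrho$.

\step{Step 3. Iteration.}
Let $\kappa_1=2^{-m}(1+(2C_*)^m)^{-1}\kappa_0$ and $w\in\mathcal S(\kappa_1)$. Starting from $l_0=0$, we construct affine functions $l_j$ with
\[
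|w-l_j|\le\varrho^{3j/2}\ \text{ in }B_{\varrho^j},\qquad|Dl_{j+1}-Dl_j|\le C_*\varrho^{j/2}.
\]
Given $l_0,\dots,l_j$, we have $|Dl_j|\le2C_*$. The function $w_j=\varrho^{-3j/2}(w-l_j)(\varrho^j\,\cdot)$ satisfies
\[
|\tr(\tilde A(\varrho^jx)D^2w_j)|\le\kappa_1\varrho^{j/2}\big(1+|Dl_j+\varrho^{j/2}Dw_j|^m\big)\le\kappa_0(1+|Dw_j|^m).
\]
So Step 2 provides $l_{j+1}$. The $l_j$ converge to an affine $l$ with $|Dl|\le2C_*$ and $|w-l|\le C|x|^{3/2}$.

Finally, let $w(x)=(v(x_0+rx)-v(x_0))/(\eta r^\alpha)$. Since $2-\alpha=m(1-\alpha)$,
\[
|\tr(A(x_0+rx)D^2w)|\le C_1\big(r^{2-\alpha}/\eta+\eta^{m-1}|Dw|^m\big).
\]
Hence $w\in\mathcal S(\kappa_1)$ if $\eta$, and then $r_1$, are small. Scaling back proves the lemma.\qed

\end{document}
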